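\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Gr}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Permutations with Asymptotically Optimal Linearity\\
and Differential Uniformity at Most Three\\ in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

\begin{abstract}
Let $q$ be an odd prime power. Every function on $\F_{q^2}$ has linearity at least $q$, with equality exactly for perfect nonlinear (PN) functions, which are never bijective. To our knowledge, the best bound proved for an infinite family of permutations of these fields was about $2q$. We show that permutations attain the lower bound asymptotically. For every odd $q$, we give an explicit permutation of $\F_{q^2}$ with linearity at most $q+8\sqrt q+2$. For every sufficiently large odd $q$, we prove that there is a permutation with differential uniformity at most three, bounded boomerang uniformity, and linearity $q+O(\sqrt{q\log q})$. In both cases, all but a fraction $O(1/q)$ of the entries of the difference distribution table and of the boomerang connectivity table are those of a PN function. The permutations are CCZ-equivalent to modifications of $z^2$ at $O(q)$ points, and we prove that at least $q-1$ points are necessary. We also determine the exact Hamming distance from the PN functions at which CCZ-equivalence and EA-equivalence on $\F_{q^2}$ cease to coincide, for $q\ge7$.
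\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $V$ be a vector space of order $N=p^n$ over $\F_p$, where $p$ is an odd prime. The resistance of a function $F:V\to V$ to differential, boomerang and linear attacks is measured by its differential uniformity $\delta_F$~\cite{Nyberg}, its boomerang uniformity $\beta_F$~\cite{Cid,LiQuSunLi}, and its linearity $\Lin_F$, the largest modulus of a nontrivial Walsh coefficient. Definitions are recalled in Section~\ref{sec:preliminaries}. Perfect nonlinear (PN) functions are optimal in all three respects:
\[
 \delta_F=1,\qquad \beta_F=0,\qquad \Lin_F=\sqrt N .
\]
However, a PN function is never bijective, whereas an S-box usually has to be. It is therefore a basic problem to decide how closely a permutation can approach these values.

Koo and Kwon~\cite{KooKwon} changed one value of an even PN function and obtained almost perfect nonlinear (APN) functions with boomerang uniformity one, whose differential and boomerang spectra are almost those of a PN function. These functions are not CCZ-equivalent to permutations when $N>4$; see Theorem~\ref{thm:threshold} below. Chen and Coulter~\cite{ChenCoulter} proposed to obtain permutations of low differential uniformity by modifying PN functions. Permutations with nearly perfect differential spectra are known on the multiplicative groups of finite fields~\cite{Panario}, but such a group is a nonzero vector space of odd order only when its order is a Mersenne prime.

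The known good permutations of $V$ stay a constant factor away from the linearity $\sqrt N$. The inverse function has linearity at most $2\sqrt N+1$ by Weil's bound. For even $n$, its differential uniformity is $3$ if $p=3$ and $4$ otherwise~\cite{HRS}; see~\cite{PalStanica} for some of its modifications. For $p\equiv2\pmod3$, the cubic Flystel of Bouvier et al.~\cite{Anemoi} is an APN permutation of $\F_p^2$, and Beyne and Bouvier~\cite{BeyneBouvier} bounded its linearity by $2\sqrt N$. Power permutations with linearity $\sqrt{pN}$ exist for odd $n$; see the survey of Katz~\cite{Katz}. We know of no earlier infinite family of permutations in even dimension with $\Lin_F\le c\sqrt N$ for a constant $c<2$. In characteristic two, a loss by a constant factor is unavoidable, since $\Lin_F\ge\sqrt{2N}$~\cite{ChabaudVaudenay}, and whether the constant $2$ can be lowered in even dimension is a classical problem.

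We determine the optimal constant in even dimension for odd characteristic. It is $1$, and it is compatible with differential uniformity at most three.

\paragraph{Main contributions.}
Let $q$ be an odd prime power and $N=q^2$. In Section~\ref{sec:explicit}, Theorem~\ref{thm:explicit} gives a permutation $\Pi$ of $\F_q^2$, defined by a short formula, with
\[
 \Lin_\Pi\le q+8\sqrt q+2,\qquad \delta_\Pi\le9 .
\]
This bound on the linearity is smaller than $2q$ for $q\ge71$. It follows that the least linearity of a permutation of a field of odd square order $N$ is $(1+o(1))\sqrt N$.

Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:three}. For every sufficiently large $q$, it gives a permutation $F$ of $\F_q^2$ with
\[
 \delta_F\le3,\qquad \beta_F\le32,\qquad \Lin_F\le q+O(\sqrt{q\log q}).
\]
There is no condition on the characteristic or on the residue class of $q$. For both $\Pi$ and $F$, all but $O(q^3)$ of the roughly $q^4$ entries of the difference distribution table equal $1$, and all but $O(q^3)$ entries of the boomerang connectivity table equal $0$.

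Section~\ref{sec:distance} concerns the number of values of a PN function that have to be changed. Koo and Kwon~\cite[Corollary~5.9]{KooKwon} proved that CCZ-equivalence and EA-equivalence coincide at distance $m$ from a PN function when $m(m+1)<N-N/p$. Theorem~\ref{thm:threshold} proves this for $m<\sqrt N-1$, shows that this range is best possible for square $N\ge49$, and shows that no function in this range is CCZ-equivalent to a permutation. The permutation $\Pi$ arises at distance $2(\sqrt N-1)$.

\paragraph{Method.}
We exchange half of the input coordinates of $z^2$ with half of its output coordinates. Exchanges of this kind are called twists~\cite{CanteautPerrin}, and one of them produces the Flystel. No twist of a PN function is a permutation, but we find one that is a bijection outside a set of only $2q-1$ points. Completing this bijection by inversion gives $\Pi$, in the spirit of the subfield modifications used in characteristic two~\cite{Calderini}.

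To reach differential uniformity three, we complete the bijection at random. Each new point then takes part in a bounded but large expected number of conflicts, so that neither a union bound nor the local lemma applies directly. We use a weighted random greedy process instead. It belongs to the same circle of ideas as the conflict-free matching theorems of Delcourt and Postle~\cite{DelcourtPostle} and Glock et al.~\cite{GlockEtAl}. Section~\ref{sec:selection} proves the version that we need, which also controls all Walsh coefficients.

Section~\ref{sec:preliminaries} fixes the notation, and Section~\ref{sec:conclusion} lists the questions that remain open.

\section{Preliminaries}\label{sec:preliminaries}

Let $F:V\to V$, and let $\Gr_F=\{(x,F(x)):x\in V\}$ be its graph. We write $\pi_1,\pi_2:V\times V\to V$ for the two projections. The entries of the difference distribution table (DDT) and of the boomerang connectivity table (BCT) are
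\begin{align*}
 \delta_F(a,b)&=\#\{(P,P')\in\Gr_F^2:P-P'=(a,b)\},\\
 \beta_F(a,b)&=\#\{(x,y)\in V^2:F(y)-F(x)=F(y+a)-F(x+a)=b\}.
\end{align*}
The DDT is indexed by $a\ne0$ and all $b$, and the BCT by $a,b\ne0$. Their largest entries are $\delta_F$ and $\beta_F$. The function $F$ is PN if $\delta_F=1$ and APN if $\delta_F=2$.

A character of $V\times V$ is a pair $\chi=(\chi_1,\chi_2)$ of characters of $V$. For $S\subseteq V\times V$, put $\widehat S(\chi)=\sum_{P\in S}\chi(P)$. The \emph{linearity} of $F$ is
\[
 \Lin_F=\max_{\chi_2\ne1}\bigl|\widehat{\Gr_F}(\chi)\bigr|.
\]
Parseval's identity gives $\Lin_F\ge\sqrt N$. If $F$ is a permutation, then $\widehat{\Gr_F}(\chi)=0$ for $\chi_1=1\ne\chi_2$, so only pairs of nontrivial characters have to be considered. All these parameters depend only on the additive group, so we may pass freely between $\F_{q^2}$ and $\F_q^2$.

Two functions are \emph{CCZ-equivalent}~\cite{CCZ} if an $\F_p$-affine permutation of $V\times V$ maps one graph onto the other. They are \emph{EA-equivalent} if the linear part of this map can be chosen to preserve $\mathcal K=\{0\}\times V$.

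A subset $X$ of an abelian group is a \emph{Sidon set} if every nonzero element has at most one representation $x-x'$ with $x,x'\in X$. In that case, $x+x'$ determines $x$ and $x'$ up to their order. The graph of a PN function is a Sidon set.

We use two standard estimates. The first consists of the Gauss sum bound and a case of Weil's bound~\cite{Weil,Moreno}.

\begin{lemma}\label{lem:weil}
Let $q$ be odd, let $\psi$ be a nontrivial additive character of $\F_q$, and let $c,c_1,c_2\in\F_q$. Then
\[
 \Bigl|\sum_{x\in\F_q}\psi(c_2x^2+c_1x)\Bigr|\le\sqrt q\quad\text{if }(c_1,c_2)\ne(0,0),\qquad
 \Bigl|\sum_{x\in\F_q^*}\psi(c_2x^2+c_1x+c/x)\Bigr|\le3\sqrt q\quad\text{if }c\ne0.
\]
\end{lemma}

\begin{lemma}[Freedman~\cite{Freedman}]\label{lem:freedman}
Let $\xi_1,\ldots,\xi_m$ be real martingale differences. Suppose that $\xi_k\le R$ for all $k$, and that the sum of their conditional variances is always at most $\sigma^2$. Then, for $x>0$,
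\[
 \Pr\Bigl(\max_{i\le m}\sum_{k\le i}\xi_k\ge x\Bigr)\le\exp\Bigl(-\frac{x^2}{2(\sigma^2+Rx)}\Bigr).
\]
\end{lemma}

The next lemma gives the spectra of all permutations constructed below.

\begin{lemma}\label{lem:spectra}
Let $F$ be a permutation of $\F_q^2$ with $\delta_F\le9$, and suppose that $\Gr_F$ contains a Sidon set $S$ with $|S|\ge q^2-4q$. Then all but $O(q^3)$ DDT entries of $F$ equal $1$, and all but $O(q^3)$ BCT entries equal $0$.
\end{lemma}

\begin{proof}
The pairs in $S$ have $q^4-O(q^3)$ distinct differences, and $\Gr_F$ has only $O(q^3)$ other pairs. This proves the first assertion. Each pair $(x,y)$ counted by $\beta_F(a,b)$ satisfies $x\ne y$ and $F(x+a)-F(x)=F(y+a)-F(y)$. Hence the sum of all BCT entries is at most $\sum_{a\ne0,\,b}\delta_F(a,b)(\delta_F(a,b)-1)=O(q^3)$.
\end{proof}

\section{Explicit permutations with asymptotically optimal linearity}\label{sec:explicit}

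From now on until the end of Section~\ref{sec:three}, let $q$ be an odd prime power and $V=\F_q^2$. Fix $\gamma\in\F_q$ such that $1-\gamma$ is a nonsquare; in particular, $\gamma\ne0$. The polynomial $\gamma T^2-2T+1$ is then irreducible. Let $\omega\in\F_{q^2}$ be one of its roots. Since $2\omega=1+\gamma\omega^2$, neither $\omega$ nor $\omega^2$ lies in $\F_q$, and
\[
 (a+b\omega)^2=(a^2+ab)+(b^2+\gamma ab)\omega^2\qquad(a,b\in\F_q).
\]
Hence the $\F_q$-linear bijection
\[
 \Theta:V\times V\to\F_{q^2}\times\F_{q^2},\qquad
 \bigl((u_1,u_2),(v_1,v_2)\bigr)\mapsto(u_1+v_1\omega,\ u_2+v_2\omega^2),
\]
maps the set $X^*$ of all points
\begin{equation}\label{eq:points}
 x(a,b)=\bigl((a,\,a^2+ab),\ (b,\,b^2+\gamma ab)\bigr)\qquad(a,b\in\F_q)
\end{equation}
onto the graph of $z\mapsto z^2$. Put
\[
 X=\{x(a,b):ab\ne0\},\qquad B=\{(0,t):t\in\F_q\}\cup\{(t,t^2):t\in\F_q\}.
\]
Thus $|X|=(q-1)^2$ and $|B|=2q-1$.

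\begin{lemma}\label{lem:partial}
The set $X$ is a Sidon set, and it is the graph of a permutation $f$ of $V\setminus B$. If $\chi_1,\chi_2\ne1$, then $|\widehat{X^*}(\chi)|\le q$ and $|\widehat X(\chi)|\le q+2\sqrt q+1$.
\end{lemma}

\begin{proof}
The Sidon property and the first bound hold because $\Theta(X^*)$ is the graph of $z^2$. For fixed $a\ne0$, the map $b\mapsto a^2+ab$ is a bijection from $\F_q^*$ to $\F_q\setminus\{a^2\}$. Hence $\pi_1$ maps $X$ bijectively onto $V\setminus B$. The same holds for $\pi_2$, since $\gamma\ne0$. Finally,
\[
 \widehat X(\chi)=\widehat{X^*}(\chi)-\sum_{a\in\F_q}\chi_1(a,a^2)-\sum_{b\in\F_q}\chi_2(b,b^2)+1,
\]
and Lemma~\ref{lem:weil} applies.
\end{proof}

We extend $f$ to $V$ by exchanging the line and the parabola that make up $B$.

\begin{theorem}[An explicit family]\label{thm:explicit}
For every odd prime power $q$, the map
\[
 \Pi(u,v)=
 \begin{cases}
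  (b,\ b^2+\gamma ub),\ \text{where }b=v/u-u,&u\ne0,\ v\ne u^2,\\
  (0,\ 1/u),&u\ne0,\ v=u^2,\\
  (1/v,\ 1/v^2),&u=0,\ v\ne0,\\
  (0,0),&u=v=0,
 \end{cases}
\]
is a permutation of $\F_q^2$ with
\[
 \Lin_\Pi\le q+8\sqrt q+2,\qquad\delta_\Pi\le9.
\]
All but $O(q^3)$ of its DDT entries equal $1$, and all but $O(q^3)$ of its BCT entries equal $0$.
\end{theorem}

\begin{proof}
The map $\Pi$ agrees with $f$ outside $B$ and permutes $B$, so it is a permutation. Its graph is obtained from $X^*$ by the replacements
\begin{equation}\label{eq:replacement}
 x(a,0)\mapsto\bigl((a,a^2),(0,1/a)\bigr),\qquad
 x(0,b)\mapsto\bigl((0,1/b),(b,b^2)\bigr)\qquad(a,b\ne0).
\end{equation}
Therefore, for $\chi_1,\chi_2\ne1$,
\[
 \widehat{\Gr_\Pi}(\chi)=\widehat{X^*}(\chi)
 +\sum_{a\ne0}\chi_1(a,a^2)\bigl(\chi_2(0,1/a)-1\bigr)
 +\sum_{b\ne0}\chi_2(b,b^2)\bigl(\chi_1(0,1/b)-1\bigr).
\]
The sum over $a$ vanishes if $\chi_2$ is trivial on $\{0\}\times\F_q$. Otherwise, Lemma~\ref{lem:weil} bounds it by $3\sqrt q+(\sqrt q+1)$. The sum over $b$ is treated in the same way. This proves the bound on $\Lin_\Pi$.

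Put $\Lambda_1=\F_q^*$, $\Lambda_2=\omega\F_q^*$, $c_1=\omega^2$ and $c_2=\omega$. By \eqref{eq:replacement}, $\Theta(\Gr_\Pi)$ is the graph of $z^2+\varepsilon(z)$, where $\varepsilon(z)=c_j/z$ on $\Lambda_j$ and $\varepsilon(z)=0$ elsewhere. To bound $\delta_\Pi$, it suffices to count, for $A\ne0$ and $\theta\in\F_{q^2}$, the solutions $z$ of
\begin{equation}\label{eq:explicit-ddt}
 2A(z-\theta)+\varepsilon(z+A)-\varepsilon(z)=0.
\end{equation}
At most one solution has both $z$ and $z'=z+A$ outside $\Lambda_1\cup\Lambda_2$.

Suppose that one of $z,z'$ lies in $\Lambda_j$ and the other lies outside $\Lambda_1\cup\Lambda_2$. Then \eqref{eq:explicit-ddt} becomes
\[
 z^2-\theta z-\frac{c_j}{2A}=0\qquad\text{or}\qquad z'^2-(\theta+A)z'+\frac{c_j}{2A}=0,
\]
respectively. If both equations had two roots in $\Lambda_j$, their sums and products would give $A\in\Lambda_j$ and $c_j/A\in\Lambda_j^2$. Then $c_j\in\Lambda_j^3$, which contradicts $\omega^2\notin\F_q$. So there are at most three such solutions for each $j$.

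Finally, suppose that $z,z'\in\Lambda_1\cup\Lambda_2$. If $A\notin\Lambda_1\cup\Lambda_2$, then $z$ and $z'$ lie in different sets $\Lambda_j$, which leaves two possibilities. If $A\in\Lambda_j$, then $z,z'\in\Lambda_j$. In this case $2Az$ lies in one of the complementary lines $\F_q$ and $\omega^2\F_q$, and $\varepsilon(z')-\varepsilon(z)$ lies in the other, so \eqref{eq:explicit-ddt} determines $z$. Altogether, $\delta_\Pi\le1+6+2$. The last assertion follows from Lemma~\ref{lem:spectra}.
\end{proof}

\begin{corollary}\label{cor:limit}
As $N$ tends to infinity through the odd prime powers that are squares, the least linearity of a permutation of $\F_N$ is $\sqrt N+O(N^{1/4})$.
\end{corollary}

\section{A random greedy selection lemma}\label{sec:selection}

This section is purely combinatorial. Fix a constant $C\ge1$, and let $q$ be large in terms of $C$. Implied constants depend only on $C$.

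Let $m\le Cq$, and let $\Omega_1,\ldots,\Omega_m$ be disjoint sets of the same size $D$, where $q^2/C\le D\le Cq^2$. Their elements are called \emph{options}. There are also at most $q^C$ \emph{cells}, and each option $u$ has a set $\Gamma(u)$ of cells. Write $A(c)=\{u:c\in\Gamma(u)\}$. We assume the following.
\begin{enumerate}
\item[(A1)] $|A(c)\cap\Omega_t|\le C$ for every cell $c$ and every $t$.
\item[(A2)] $|\Gamma(u)\cap\Gamma(v)|\le C$ whenever $u\in\Omega_s$, $v\in\Omega_t$ and $s\ne t$.
\item[(A3)] $|A(c)\cap A(c')|\le C\log q$ for distinct cells $c,c'$.
\end{enumerate}

A \emph{history} of length $i$ is a sequence $H=(o_1,\ldots,o_i)$ with $o_j\in\Omega_j$. We write $Hv$ for $H$ followed by $v$. Suppose that each history $H$ of length $t-1<m$ has a set $\mathcal F(H)\subseteq\Omega_t$ of \emph{forbidden} options. A history is \emph{admissible} if $o_j\notin\mathcal F(o_1,\ldots,o_{j-1})$ for all $j$ and no cell lies in three of the sets $\Gamma(o_j)$. The last assumption says that the forbidden sets grow slowly on average.
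\begin{enumerate}
\item[(A4)] For each $t$, there is a function $\Phi_t$ on the admissible histories of length less than $t$ such that $\Phi_t(\varnothing)\le Cq$, such that $|\mathcal F(H)|\le\Phi_t(H)$ when $H$ has length $t-1$, and such that
\[
 \sum_{v:\ Hv\text{ admissible}}\bigl(\Phi_t(Hv)-\Phi_t(H)\bigr)^+\le Cq^2
\]
when $H$ has length at most $t-2$. Here $x^+=\max(x,0)$.
\end{enumerate}

\begin{lemma}\label{lem:selection}
Assume \textup{(A1)--(A4)}, and let $\mathcal Z$ be a set of at most $q^C$ complex functions on the options, each bounded by $C$ in modulus. There is a random process, which may stop early, that produces an admissible history $(o_1,o_2,\ldots)$ with the following properties.
\begin{enumerate}
\item[(i)] Given the past, each option is chosen with probability $O(q^{-2})$.
\item[(ii)] With probability $1-o(1)$, the history reaches length $m$ and
\[
 \sum_{t=1}^m\zeta(o_t)=\sum_{t=1}^m\frac1D\sum_{u\in\Omega_t}\zeta(u)+O(\sqrt{q\log q})
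 \qquad\text{for all }\zeta\in\mathcal Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The process.} Write $H_i=(o_1,\ldots,o_i)$. An option $u\in\Omega_t$ is \emph{blocked} at time $i<t$ if some cell of $\Gamma(u)$ lies in two of $\Gamma(o_1),\ldots,\Gamma(o_i)$. We maintain weights $w_i(u)$, starting with $w_0(u)=1$.

At step $k$, let $E_k\subseteq\Omega_k$ consist of $\mathcal F(H_{k-1})$ and of all $v$ for which $H_{k-1}v$ is admissible and
\begin{equation}\label{eq:heavy}
 \sum_{t>k}\bigl(\Phi_t(H_{k-1}v)-\Phi_t(H_{k-1})\bigr)^+>q^{3/2}.
\end{equation}
By (A4),
\begin{equation}\label{eq:excluded}
 |E_k|\le\Phi_k(H_{k-1})+C^2q^{3/2}.
\end{equation}
Choose $o_k\in\Omega_k\setminus E_k$ with probability proportional to $w_{k-1}$. For $u\in\Omega_t$ with $t>k$, let $\eta_k(u)$ be the conditional probability that $u$ becomes blocked at this step. Put
\[
 w_k(u)=\begin{cases}0,&u\text{ is blocked at time }k,\\ w_{k-1}(u)/(1-\eta_k(u)),&\text{otherwise}.\end{cases}
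\]
For $t\le k$, put $w_k(u)=w_{k-1}(u)$. Then every $H_k$ is admissible, and each weight is a martingale.

Say that an option $o$ \emph{links} a cell $c$ to an option $v\in\Omega_s$ if $o\notin\Omega_s$ and there are $u\in A(c)\setminus\Omega_s$ and a cell $c'\ne c$ with $c'\in\Gamma(o)\cap\Gamma(v)\cap\Gamma(u)$. We stop the process, and freeze all quantities, at the first time $i$ at which one of the following conditions fails. Here $C_1$ is a large constant depending only on $C$.
\begin{enumerate}
\item[(I1)] $\bigl|\sum_{u\in\Omega_t}(w_i(u)-1)\zeta(u)\bigr|\le C_1q^{3/2}\sqrt{\log q}$ for all $t$ and all $\zeta\in\mathcal Z\cup\{1\}$.
\item[(I2)] $\sum_{u\in A(c)}w_i(u)\le2C^2q$ for every cell $c$.
\item[(I3)] For all $c$ and $v$, at most $\log^2q$ of $o_1,\ldots,o_i$ link $c$ to $v$.
\item[(I4)] $\Phi_t(H_i)\le q^{7/4}$ for all $t>i$.
\end{enumerate}
These conditions hold at time $0$, since $|A(c)|\le C^2q$ by (A1).

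\smallskip
\emph{The weights stay bounded.} Put $M=\exp(8C^5)$. Suppose that step $k$ is performed, and assume inductively that all earlier weights are at most $M$. By (I1), (I4) and \eqref{eq:excluded}, the total weight of $\Omega_k\setminus E_k$ is $D-o(q^2)\ge D/2$. So each $v\in\Omega_k$ is chosen with probability at most $2w_{k-1}(v)/D\le2M/D$. This will prove (i).

Let $u\in\Omega_t$ with $t>k$, and let $T$ be the set of cells of $\Gamma(u)$ that lie in some $\Gamma(o_j)$ with $j<k$. By (A2), $|T|\le C^2q$. The option $u$ can become blocked at a step $j\le k$ only if $\Gamma(o_j)$ meets $T$. Hence
\[
 \eta_j(u)\le\frac2D\sum_{c\in T}\ \sum_{v\in A(c)\cap\Omega_j}w_{j-1}(v)\qquad(j\le k).
\]
By (A1), this gives $\eta_j(u)=O(1/q)$; in particular, $\eta_j(u)\le1/2$. For $v\in\Omega_j$, we have $w_{j-1}(v)=w_{k-1}(v)$. Summing over $j$ and using (I2), we obtain
\[
 \sum_{j\le k}\eta_j(u)\le\frac2D\cdot C^2q\cdot2C^2q\le4C^5.
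\]
Therefore $w_k(u)\le\exp\bigl(2\sum_{j\le k}\eta_j(u)\bigr)\le M$, which completes the induction.

\smallskip
\emph{The process rarely stops.} We apply Lemma~\ref{lem:freedman} to each condition. There are $q^{O(1)}$ inequalities in total.

For (I1), step $k$ makes at most $C^2q$ cells doubly covered, by (A2). By (A1), it therefore blocks $O(q)$ options in $\Omega_t$. Every other weight changes by $O(1/q)$. So the sum in (I1) is a martingale with differences $O(q)$. We apply the lemma to its real and imaginary parts and their negatives, with $R=O(q)$ and $\sigma^2=O(q^3)$. If $C_1$ is large enough, then (I1) fails with probability $o(1)$.

For (I2), the difference at step $k$ is $\E L-L$, where the expectation is conditional on the past and $L$ is the sum of $w_{k-1}(u)/(1-\eta_k(u))$ over the options $u\in A(c)$ that become blocked. We have $0\le L=O(q)$ and $\E L=O(1)$. The event $c\in\Gamma(o_k)$ has probability $O(q^{-2})$. Outside this event, each such $u$ is blocked through a cell $c'\ne c$ in $\Gamma(o_k)\cap\Gamma(o_j)$ for some $j<k$, and then $o_j$ links $c$ to $o_k$. By (I3), (A2) and (A3), it follows that $L=O(\log^3q)$. Hence $\E L^2=O(\log^3q)$. The lemma, with $R=O(1)$, $\sigma^2=O(q\log^3q)$ and $x=q$, bounds the failure probability for each $c$ by $\exp(-\sqrt q)$.

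For (I3), fix $c$ and $v$. There are at most $C^2q$ choices of $u$, then $C$ choices of $c'$, and then $C$ choices of $o$ in a given $\Omega_k$. So $o_k$ links $c$ to $v$ with conditional probability $O(1/q)$, and these probabilities have sum $O(1)$. The lemma, with $R=1$ and $\sigma^2=O(1)$, bounds the failure probability by $\exp(-\log^{3/2}q)$.

For (I4), the quantity $(\Phi_t(H_k)-\Phi_t(H_{k-1}))^+$ is at most $q^{3/2}$ by \eqref{eq:heavy}, and has conditional mean $O(1)$ by (A4). The lemma, with $R=q^{3/2}$, $\sigma^2=O(q^{5/2})$ and $x=q^{7/4}/2$, bounds the failure probability by $\exp(-q^{1/5})$.

Thus the process reaches length $m$ with probability $1-o(1)$.

\smallskip
\emph{The test functions.} By (I1) and the bound on the weights,
\[
 \E\bigl(\zeta(o_t)\mid H_{t-1}\bigr)=\frac1D\sum_{u\in\Omega_t}\zeta(u)
 +O\Bigl(\sqrt{\frac{\log q}{q}}+\frac{|E_t|}{q^2}\Bigr).
\]
No chosen option satisfies \eqref{eq:heavy}, so $\sum_t\Phi_t(H_{t-1})\le m(Cq+q^{3/2})$. By \eqref{eq:excluded}, $\sum_t|E_t|=O(q^{5/2})$. Hence the error terms have sum $O(\sqrt{q\log q})$. Finally, Lemma~\ref{lem:freedman}, with $R=O(1)$ and $\sigma^2=O(q)$, shows that with probability $1-o(1)$ every sum $\sum_t\zeta(o_t)$ is within $O(\sqrt{q\log q})$ of the sum of its conditional means.
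\end{proof}

\section{Differentially 3-uniform permutations with asymptotically optimal linearity}\label{sec:three}

We keep the notation $X$, $B$ and $f$ of Section~\ref{sec:explicit}. All implied constants in this section are absolute.

Put $m=2q-1$. Let $\alpha_1,\ldots,\alpha_m$ and $\alpha'_1,\ldots,\alpha'_m$ be two enumerations of $B$, to be chosen in Lemma~\ref{lem:A123}. Let $\Omega_t$ consist of the pairs $u=(t,r)$ with $r\in V\setminus B$, so that $D=(q-1)^2$. The option $u$ stands for deleting the point $(r,f(r))$ from $X$ and inserting the two points
\[
 y^+=(\alpha_t,f(r)),\qquad y^-=(r,\alpha'_t).
\]
Write $Y_u=\{y^+,y^-\}$. These points do not lie in $X$, and each of them determines $u$. For a history $H=(o_1,\ldots,o_i)$ with $o_j=(j,r_j)$, put $Y_H=\bigcup_jY_{o_j}$ and $R_H=\{r_1,\ldots,r_i\}$. If $i=m$ and the $r_j$ are distinct, then
\begin{equation}\label{eq:final-graph}
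 \bigl(X\setminus\{(r,f(r)):r\in R_H\}\bigr)\cup Y_H
\end{equation}
is the graph of a permutation of $V$.

\subsection{Cells and entries}

A \emph{cell} is a set $\{g,-g\}$ with $0\ne g\in V\times V$. An \emph{entry} of $H$ is a two-element subset $\{P,P'\}$ of $X\cup Y_H$ that is not contained in $X$. It \emph{lies in} the cell $\{\pm(P-P')\}$. The \emph{load} of a cell is the number of entries in it, and a cell is \emph{occupied} if its load is positive. Since $X$ is a Sidon set,
\begin{equation}\label{eq:load}
 \text{if all loads are at most $2$, then each $g\ne0$ is a difference in $X\cup Y_H$ at most $3$ times.}
\end{equation}

Adding an option $u$ to $H$ creates entries of three kinds: \emph{plain} entries $\{y,x\}$ with $y\in Y_u$ and $x\in X$, the \emph{inner} entry $\{y^+,y^-\}$, and \emph{cross} entries $\{y,y''\}$ with $y\in Y_u$ and $y''\in Y_H$. Only the cross entries depend on $H$. Let $\Gamma(u)$ be the set of cells of the plain entries of $u$. Let $\Delta(u)$ consist of the cell of the inner entry and of the cells containing at least two plain entries of $u$. Call $u$ \emph{defective} if three of its plain and inner entries lie in the same cell.

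Two plain entries $\{y,x\}$ and $\{y',x'\}$ lie in the same cell exactly when
\begin{equation}\label{eq:same-cell}
 x-x'=y-y'\qquad\text{or}\qquad x+x'=y+y'.
\end{equation}
By the Sidon property, given $y\ne y'$, this happens in at most three cells. Given $y=y'$, distinct entries can share a cell in at most one cell.

\begin{lemma}\label{lem:defective}
Every option $u$ satisfies $|\Delta(u)|\le6$. Each $\Omega_t$ contains at most $12q$ defective options.
\end{lemma}

\begin{proof}
The first assertion follows from the preceding remark. Let $u$ be defective. A cell contains at most two plain entries through a given point. So, for one of the two orderings $(y,y')$ of $Y_u$, one of the following holds.
\begin{enumerate}
\item[(a)] The inner entry shares its cell with a plain entry through $y$. Then $2y-y'\in X$.
\item[(b)] There is $g$ such that $y+g$, $y-g$ and $y'-g$ all lie in $X$.
\end{enumerate}
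Write $\Theta(y)=(s,s^2+e)$ and $\Theta(y')=(s',s'^2+e')$. In case (a), we obtain
\begin{equation}\label{eq:defect-a}
 2e-e'=2(s-s')^2.
\end{equation}
In case (b), the first two conditions give $\Theta(g)=(A,2sA)$ with $A^2=e$. The third gives $e'-e=2A(s-s')$, and hence
\begin{equation}\label{eq:defect-b}
 (e'-e)^2=4e(s-s')^2.
\end{equation}

Now write $(r,f(r))=x(a,b)$, and regard $s,e$ as polynomials in $a,b$. By \eqref{eq:points}, up to terms of lower degree, $(s,e)$ equals $(b\omega,\gamma\omega^2ab)$ for $y^+$ and $(a,ab)$ for $y^-$. In either ordering, the monomial $a^2$ occurs on the right side of \eqref{eq:defect-a} but not on the left. Likewise, $a^3b$ occurs on the right side of \eqref{eq:defect-b} but not on the left. These equations are therefore nontrivial, of degrees $2$ and $4$. They have at most $2q$ and $4q$ solutions in $\F_q^2$, respectively, for each of the two orderings.
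\end{proof}

\begin{lemma}\label{lem:A123}
For large $q$, the two enumerations of $B$ can be chosen so that \textup{(A1)--(A3)} hold with an absolute constant $C$.
\end{lemma}

\begin{proof}
Suppose that $y^+=x+g$ with $x\in X$, where $g$ and $t$ are given. The first coordinate determines $x$, and then the second coordinate determines $r$. The same holds for $y^-$, with the coordinates exchanged. Thus $|A(c)\cap\Omega_t|\le4$, which is (A1). Condition (A2) holds with the bound $12$ by \eqref{eq:same-cell}.

For (A3), let $g,g'$ belong to distinct cells. At most one point lies in $(X+g)\cap(X+g')$, and it belongs to at most one option. It remains to count the options with $y^+\in X+g$ and $y^-\in X+g'$. The first condition determines $r$ from $\alpha_t$, and the second then determines $\alpha'_t$ from $r$. Choose the enumeration $(\alpha'_t)$ uniformly at random. The probability that there are at least $k$ such options is at most
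\[
 \binom mk\frac{(m-k)!}{m!}=\frac1{k!}.
\]
For $k=\lceil\log q\rceil$, this is $o(q^{-8})$. So some enumeration works for all pairs $(g,g')$.
\end{proof}

\subsection{The forbidden options}

Call a cell \emph{irregular} for $H$ if it has load at least $2$ but lies in $\Gamma(o_j)$ for at most one $j$. For $H$ of length $t-1$, let $\mathcal F(H)$ consist of the options $u=(t,r)$ that satisfy at least one of the following conditions. Loads refer to $H$.
\begin{enumerate}
\item[(F1)] $u$ is defective, or $r\in R_H$.
\item[(F2)] A cell of $\Delta(u)$ is occupied.
\item[(F3)] A cross entry of $u$ shares its cell with another entry of $u$.
\item[(F4)] A cross entry of $u$ lies in a cell of load at least $2$.
\item[(F5)] A cell of $\Gamma(u)$ is irregular.
\end{enumerate}

\begin{lemma}\label{lem:A4}
In an admissible history, the $r_j$ are distinct and all loads are at most $2$. Moreover, \textup{(A4)} holds with an absolute constant $C$.
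\end{lemma}

\begin{proof}
The $r_j$ are distinct by (F1). For the loads, we use induction. Let $Hu$ be admissible, and let $c$ be a cell that receives an entry of $u$. If it receives a cross entry, then it receives no other entry by (F3), and its old load is at most $1$ by (F4). Suppose that it receives no cross entry. If $c\in\Delta(u)$, then its old load is $0$ by (F2), and it receives at most two entries by (F1). Otherwise it receives exactly one entry, which is plain. Its old load is then at most $1$, since $c$ is not irregular and does not lie in two earlier sets $\Gamma(o_j)$.

For (A4), let $H$ be admissible of length $j-1$, and put $Z=X\cup Y_H$. Every fiber of $\pi_1$ or $\pi_2$ contains at most two points of $Z$. For $\xi\in V$, \emph{row} $\xi$ is the set of cells $\{\pm g\}$ with $\pi_1(g)=\pm\xi$. \emph{Columns} are defined in the same way with $\pi_2$. We first record four facts.
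\begin{enumerate}
\item[(K1)] Given $g$ and $t\ge j$, only $O(1)$ options $v\in\Omega_t$ satisfy $g=\pm y\pm P$ for some $y\in Y_v$ and $P\in Z\cup Y_v$ with $P\ne y$. In particular, only $O(1)$ options in $\Omega_t$ put an entry in a given cell.
\item[(K2)] An option puts $O(1)$ entries in each row and each column. Hence each row and each column has $O(q)$ occupied cells.
\item[(K3)] The history $H$ has $O(q^2)$ entries that are not plain, and $O(q^2)$ cells of load $2$.
\item[(K4)] For $t\ge j$, let $T_t(H)$ be the union of the rows $\alpha_t-\xi$ with $\xi\in B\cup R_H$ and the columns $\alpha'_t-\xi$ with $\xi\in B\cup f(R_H)$. Every cross entry of an option in $\Omega_t$ lies in $T_t(H)$, and $T_t(H)$ has $O(q^2)$ occupied cells.
\end{enumerate}
To prove (K1), suppose that $y=y^+$ and $P\in Z$. The first coordinate leaves $O(1)$ choices for $P$, and the second coordinate then determines $r$. The case $y=y^-$ is symmetric. If $P\in Y_v$, the first coordinate determines $r$. Fact (K2) follows from the bound on the fibers. For (K3), we have $|Y_H|=O(q)$. A cell with two plain entries lies in some $\Delta(o_i)$ or in some $\Gamma(o_i)\cap\Gamma(o_{i'})$ with $i\ne i'$, and each of these sets has $O(1)$ elements. Fact (K4) follows from the definitions and (K2).

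For $t\ge j$, let $n_2(H)$ and $n_3(H)$ be the numbers of options in $\Omega_t$ that satisfy (F2) and (F3) with respect to $H$. Let $n_4(H)$ be the number of cells of load $2$ in $T_t(H)$, and let $n_5(H)$ be the number of irregular cells. Put
\[
 \Phi_t(H)=14q+n_2(H)+n_3(H)+C_0\bigl(n_4(H)+n_5(H)\bigr),
\]
where $C_0$ is the constant in (K1). Then $\Phi_t(\varnothing)=14q$. By Lemma~\ref{lem:defective}, (K1) and (K4), we have $|\mathcal F(H)|\le\Phi_t(H)$ when $t=j$.

Now let $t>j$, and let $v\in\Omega_j$ range over the options for which $Hv$ is admissible. We show that the increases of each $n_i$ have sum $O(q^2)$. Note that a cell receiving two entries of $v$ lies in $\Delta(v)$, by (F3).

\smallskip
\emph{The count $n_2$.} If $u\in\Omega_t$ satisfies (F2) for $Hv$ but not for $H$, then $v$ puts an entry in a cell of $\Delta(u)$. By (K1), each of the $D$ options $u$ arises in this way for $O(1)$ options $v$.

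\smallskip
\emph{The count $n_3$.} Suppose that $u\in\Omega_t$ satisfies (F3) for $Hv$ but not for $H$. Then there are distinct entries $\{y,y''\}$ and $\{y',P\}$, with $y,y'\in Y_u$ and $y''\in Y_{Hv}$, such that
\[
 y-y''=\pm(y'-P),
\]
and at least one of $y'',P$ lies in $Y_v$. If $P\in Y_u$ or $P=y''$, then $y''\in Y_v$ is one of $O(1)$ points determined by $u$. In the case $P=y''$, this holds because the entries are distinct, so that $2y''=y+y'$. Otherwise, $y''\mp P=y\mp y'$ is one of $O(1)$ elements determined by $u$, and (K1) applies. Again each $u$ arises for $O(1)$ options $v$.

\smallskip
\emph{The count $n_4$.} A cell of $T_t(H)$ whose load becomes $2$ either was occupied or lies in $\Delta(v)$. By (K4), (K1) and Lemma~\ref{lem:defective}, such cells contribute $O(q^2)$ in total. For $v=(j,r)$, the remaining cells of $T_t(Hv)$ lie in row $\alpha_t-r$ or column $\alpha'_t-f(r)$. Only $O(1)$ of them receive an entry of $v$, by (K2). A cell that already had load $2$ lies in this row or column for at most four values of $r$. By (K3), these cells also contribute $O(q^2)$.

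\smallskip
\emph{The count $n_5$.} A cell that becomes irregular either lies in $\Delta(v)$, or contains one old entry and one plain or cross entry of $v$. In the latter case the two entries are not both plain. Thus the cell contains an old entry that is not plain, or it is an occupied cell of $T_j(H)$. By (K3) and (K4), there are $O(q^2)$ such cells. By (K1), each arises for $O(1)$ options $v$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Differential uniformity at most three]\label{thm:main}
There are absolute constants $q_0$ and $c$ such that, for every odd prime power $q\ge q_0$, some permutation $F$ of $\F_q^2$ satisfies
\[
 \delta_F\le3,\qquad \beta_F\le32,\qquad \Lin_F\le q+c\sqrt{q\log q}.
\]
Moreover, all but $cq^3$ of its DDT entries equal $1$, and all but $cq^3$ of its BCT entries equal $0$.
\end{theorem}

\begin{proof}
For each character $\chi$ with $\chi_1,\chi_2\ne1$, define
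\[
 \zeta_\chi(t,r)=\chi(y^+)+\chi(y^-)-\chi(r,f(r)).
\]
By Lemmas~\ref{lem:A123} and~\ref{lem:A4}, we may apply Lemma~\ref{lem:selection} with these test functions. With probability $1-o(1)$, we obtain an admissible history $H$ of length $m$ that satisfies part (ii) of that lemma. Let $F$ be the permutation with graph \eqref{eq:final-graph}.

\smallskip
\emph{Differential uniformity and spectra.} Since $\Gr_F\subseteq X\cup Y_H$, Lemma~\ref{lem:A4} and \eqref{eq:load} give $\delta_F\le3$. The graph contains $q^2-4q+2$ points of $X$, so Lemma~\ref{lem:spectra} gives the assertions on the DDT and BCT entries.

\smallskip
\emph{Linearity.} A nontrivial character of $V$ has sum at most $|B|$ in modulus on $V\setminus B$. Together with Lemma~\ref{lem:partial}, this gives
\[
 \Bigl|\sum_{u\in\Omega_t}\zeta_\chi(u)\Bigr|\le2|B|+|\widehat X(\chi)|=O(q).
\]
Hence the main term in Lemma~\ref{lem:selection}(ii) is $O(1)$, and
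\[
 \bigl|\widehat{\Gr_F}(\chi)\bigr|=\Bigl|\widehat X(\chi)+\sum_t\zeta_\chi(o_t)\Bigr|\le q+O(\sqrt{q\log q}).
\]

\smallskip
\emph{Boomerang uniformity.} Fix nonzero $a,b\in V$. An \emph{$(a,b)$-parallelogram} is a quadruple $(P_0,P_1,P_2,P_3)$ of points with
\[
 P_1-P_0=P_3-P_2,\qquad \pi_1(P_1-P_0)=a,\qquad \pi_2(P_2-P_0)=b.
\]
Then $\beta_F(a,b)$ is the number of such parallelograms in $\Gr_F$. The Sidon set $X$ contains none. Call step $t$ \emph{active} if $X\cup Y_{H_t}$ contains an $(a,b)$-parallelogram with a vertex in $Y_{o_t}$, where $H_t=(o_1,\ldots,o_t)$.

We claim that, given $H_{t-1}$, only $O(1)$ options $(t,r)$ make step $t$ active. Put $Z=X\cup Y_{H_{t-1}}$. After changing the signs of $a$ and $b$, and exchanging the roles of the coordinates if necessary, we may assume that $P_0=y^+$. If $P_1$ or $P_2$ equals $y^-$, then $a$ or $b$ determines $r$. Otherwise $P_1,P_2\in Z$, and $\pi_1(P_1)=\alpha_t+a$ leaves at most two choices for $P_1$. There are three cases.
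\begin{itemize}
\item If $P_3\in Z$, then $\pi_2(P_3)=\pi_2(P_1)+b$ and $\pi_1(P_2)=\pi_1(P_3)-a$ leave $O(1)$ choices for $P_2$, and $f(r)=\pi_2(P_2)-b$.
\item If $P_3=y^+$, then $f(r)=\pi_2(P_1)+b$.
\item If $P_3=y^-$, then $P_2-(r,f(r))=(-a,b)$. By \eqref{eq:load}, this leaves at most three choices for $r$.
\end{itemize}
This proves the claim.

By Lemma~\ref{lem:selection}(i), the probability that at least five steps are active is $\binom m5\,O(q^{-10})=O(q^{-5})$. There are fewer than $q^4$ pairs $(a,b)$. So with probability $1-o(1)$, every pair has at most four active steps. Then every $(a,b)$-parallelogram in $\Gr_F$ has a vertex among the at most eight points inserted at these steps. Since $F$ is a permutation, a parallelogram is determined by one vertex and its position. Hence $\beta_F(a,b)\le8\cdot4$.
\end{proof}

\section{Hamming distance to PN functions and CCZ-equivalence}\label{sec:distance}

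In this section, $V$ is any vector space of order $N=p^n$ over $\F_p$, with $p$ odd. We write $d(F,F')$ for the number of inputs at which $F$ and $F'$ differ. The next lemma refines the pair count of Koo and Kwon~\cite[Lemma~5.1]{KooKwon} by a second bound on the intersections with cosets.

\begin{lemma}\label{lem:transversal}
Let $\phi:V\to V$ be PN, and let $U\ne\mathcal K$ be an $n$-dimensional subspace of $V\times V$. If $S\subseteq V\times V$ meets each coset of $U$ exactly once, then $|\Gr_\phi\setminus S|\ge\sqrt N-1$.
\end{lemma}

\begin{proof}
Put $\mu=|\Gr_\phi\setminus S|$ and $k=|U\cap\mathcal K|\le N/p$. Let $N_j$ be the number of points of $\Gr_\phi$ in the $j$th coset of $U$. Each element outside $\mathcal K$ is a difference in $\Gr_\phi$ exactly once, and no nonzero element of $\mathcal K$ is such a difference. Hence
\[
 \sum_jN_j(N_j-1)=N-k,\qquad \sum_j(N_j-1)^+\le\mu.
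\]
The second inequality gives $N_j\le\mu+1$. The points of a graph have distinct first coordinates, so also $N_j\le|\pi_1(U)|=N/k$. Therefore
\[
 N-k\le\mu\min(\mu+1,\ N/k).
\]
If $k\le\sqrt N$, then $\mu(\mu+1)\ge N-\sqrt N$, so $\mu\ge\sqrt N-1$. Otherwise $\sqrt N<k<N/2$, and
\[
 \mu\ge k(N-k)/N\ge\sqrt N(N-\sqrt N)/N=\sqrt N-1.\qedhere
\]
\end{proof}

\begin{theorem}[The threshold for CCZ-equivalence]\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $d(F,\phi)<\sqrt N-1$ for some PN function $\phi$. Then every function CCZ-equivalent to $F$ is EA-equivalent to $F$, and none of these functions is a permutation.
\item[(ii)] If $N=q^2$ with $q\ge7$, then some function at distance $\sqrt N-1$ from a PN function has a CCZ class strictly larger than its EA class.
\item[(iii)] If $N=q^2$, then some function at distance $2(\sqrt N-1)$ from a PN function is CCZ-equivalent to a permutation.
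\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let an affine permutation with linear part $\mathcal M$ map $\Gr_F$ onto $\Gr_{F'}$. Then $\Gr_F$ meets each coset of $\mathcal M^{-1}(\mathcal K)$ exactly once. By Lemma~\ref{lem:transversal}, $\mathcal M^{-1}(\mathcal K)=\mathcal K$, so the equivalence is an EA-equivalence. If $F'$ were a permutation, the same argument would give $\mathcal M^{-1}(V\times\{0\})=\mathcal K$, a contradiction.

(ii) Use the notation of Section~\ref{sec:explicit}, and make only the second replacement in \eqref{eq:replacement}. The resulting set is the graph of a function $F'$ on $\F_q^2$ whose first coordinate is $v/u-u$ for $u\ne0$. Its image under $\Theta$ is the graph of a function $F$ with $d(F,z^2)=q-1$. So $F$ and $F'$ are CCZ-equivalent.

Suppose that they are EA-equivalent. Then $F'$ agrees, outside $q-1$ points, with a function of degree at most two over $\F_p$. Take the derivative of the first coordinate in the direction $(0,1)$. We obtain an $\F_p$-affine function $\ell$ with $\ell(u,v)=1/u$ outside a set $E$ that contains the line $u=0$ and has at most $3q-2$ points. Fix $P=(u,v)\notin E$, and let $h=(h_1,h_2)$ with $h_1\ne0$. If both $P+h$ and $P-h$ lay outside $E$, then
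\[
 \frac1{u+h_1}+\frac1{u-h_1}=\frac2u,
\]
which forces $h_1=0$. Thus $E$ meets each of $q(q-1)/2$ disjoint pairs. This is impossible, since $q(q-1)/2>3q-2$ for $q\ge7$.

(iii) The function $z^2+\varepsilon(z)$ in the proof of Theorem~\ref{thm:explicit} has this property.
\end{proof}

\section{Conclusion and further directions}\label{sec:conclusion}

On fields of odd square order, requiring a function to be bijective has no asymptotic cost in linearity. The bound $\sqrt N$ is approached by an explicit family and, on all large such fields, by differentially $3$-uniform permutations. Almost all DDT and BCT entries of these permutations are those of a PN function. The constructions change $O(\sqrt N)$ points of the graph of a PN function, and this order of magnitude cannot be reduced.

Several questions are not settled here. Our construction relies on the subfield of index two, and we do not know the optimal constant for the linearity in odd dimension. We also do not know whether differential uniformity two can be combined with linearity $(1+o(1))\sqrt N$; the random process of Section~\ref{sec:selection} does not reach this case. Finally, the threshold $q_0$ given by our proof is very large, and we have not tried to optimize the bound $\beta_F\le32$. An explicit family with the parameters of Theorem~\ref{thm:main} and a smaller boomerang uniformity would be of practical interest.

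\end{document}
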